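# Normal nodes and higher branching rules for Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

The modular branching rule of Kleshchev [K1] and Brundan [B] has two halves. A Specht module $S^\mu$ maps to the restriction of a simple module $D^\lambda$ exactly when $\mu$ is obtained from $\lambda$ by removing a normal node, and $D^\mu$ does so exactly when that node is good. Du and Rui [DR, (4.10)] extended both halves to Ariki–Koike algebras with separated parameters. They conjectured [DR, (4.16)] that both hold for Kleshchev multipartitions without this hypothesis.

The good node half is a theorem of Ariki [A2], which builds on [GV]; see also [EvM]. For the normal node half, the closest result is Losev's description [L2] of the head of $E\Delta(\lambda)$ in a highest weight $\mathfrak{sl}_2$-categorification, generalizing [BK]. This should give the one-step rule once his axioms are checked for the relevant covers, so in that case we claim only a direct proof valid over every field.

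This paper concerns restriction through several steps. The first part treats any number of nodes of one residue: a homomorphism exists exactly when all of them are normal (3.1). The case of one node proves the conjecture of Du and Rui (3.3).

The second part treats nodes of different residues. The natural guess, that one should remove normal nodes one after another, is false. In the correct rule, each node is removed *together with all normal nodes of its residue below it* before the next node is tested. We prove this for any number of nodes with distinct residues, provided that each is linked to at most one later node (4.2). It determines $\dim\operatorname{Hom}_{\mathbf H_{r-2}}(S^\mu,D^\lambda)$ for all Kleshchev $\lambda,\mu$ when the quantum characteristic $l$ is not $2$ (4.3), and it gives a modular Pieri rule (4.4). The proviso cannot be dropped, and for $l=2$ the two-step answer depends on the characteristic of the field (4.5).

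The rules of §4 appear to be new even for symmetric groups. The nearest work we know is on $GL_n$. Shchigolev [S] treats the removal of fewer than $p$ boxes from one row, and Norris [N] studies tensor products with the exterior square of the dual natural module.

We work with cyclotomic $q$-Schur algebras, where the rules hold for all multipartitions, and use Wada's restriction functor [W]. The idea of passing between Specht factors by a Jucys–Murphy element comes from [EM] and [LM].

## 1. Specht modules and Weyl modules

Let $R$ be a field, let $q\in R^\times$, and let $Q_1,\dots,Q_m\in R$ be such that every $u_s=1+(q-1)Q_s$ is non-zero. As in [HM, M], let $\mathbf H_r$ be generated by $T_1,\dots,T_{r-1}$ and commuting elements $L_1,\dots,L_r$, subject to the braid relations and

$$(T_a-q)(T_a+1)=0,\qquad qL_{a+1}=T_aL_aT_a+T_a,$$
$$T_aL_b=L_bT_a\ \ (b\ne a,a+1),\qquad \prod_s(L_1-Q_s)=0 .$$

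For $q\neq1$ this is the Ariki–Koike algebra with $T_0=1+(q-1)L_1$ and arbitrary non-zero parameters $u_s$, which is the setting of Kleshchev multipartitions [A1]. For $q=1$ it is the degenerate algebra, and $R\mathfrak S_r$ is a special case. Let $l\in\{2,3,\dots,\infty\}$ be minimal with $1+q+\dots+q^{l-1}=0$. Modules are finite dimensional right modules.

We identify an $m$-partition with its diagram, and stack the components so that the first is on top. The node in row $a$ and column $b$ of component $s$ has *residue* $q^{b-a}Q_s+[b-a]$. Here $[n]=(q^n-1)/(q-1)$, or $[n]=n$ if $q=1$. For residues $i,j$ put
$$i^+=qi+1,\qquad n(i,j)=\delta_{i^+,j}+\delta_{j^+,i},$$
and call $i,j$ *linked* if $n(i,j)>0$. We have $i^+\ne i$, and $n(i,j)\le1$ unless $l=2$. Nodes sharing an edge have linked residues.

**(1.1) Definition.** List the addable and removable $i$-nodes of $\lambda$ from bottom to top as $P_1,P_2,\dots$. Let $h_b$ be the number of removable nodes minus the number of addable nodes among $P_1,\dots,P_b$. A removable node $P_p$ is *normal* if $h_p>h_b$ for all $0\le b<p$. The highest normal $i$-node is *good*. We call $\lambda$ *Kleshchev* if it can be emptied by successively removing good nodes.

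Each row contains at most one $P_b$, and adding or removing $i$-nodes does not change the list. Whether a node is normal depends only on the rows weakly below it.

For an $m$-composition $\nu$ of $r$, with positive parts, put
$$m_\nu=\prod_{s=2}^m\ \prod_{a\le|\nu^{(1)}|+\dots+|\nu^{(s-1)}|}(L_a-Q_s)\cdot\sum_{w\in\mathfrak S_\nu}T_w,\qquad M^\nu=m_\nu\mathbf H_r .$$
The Specht module $S^\lambda$ of [DJM] has a basis $m_{\mathfrak t}=m_{\mathfrak t^\lambda}T_{d(\mathfrak t)}$ indexed by the standard tableaux $\mathfrak t=\mathfrak t^\lambda d(\mathfrak t)$. We need two facts about this basis.

* $m_{\mathfrak t}L_a-\operatorname{res}_{\mathfrak t}(a)m_{\mathfrak t}$ is a combination of the $m_{\mathfrak s}$ with $\mathfrak s\rhd\mathfrak t$ ([JM, 3.7], [AMR, 6.6]).
* For a removable node $A$, the $m_{\mathfrak t}$ with $r$ weakly below $A$ span an $\mathbf H_{r-1}$-submodule. Deleting the entry $r$ identifies the sections of this filtration with the modules $S^{\lambda\setminus A}$ ([M, 4.1]; compare [DR, (3.6)]).

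By [DR, (2.5)], the Specht module labelled $\lambda$ in [DR] is our $S^{\lambda'}$ for the parameters $q^{-1},u_m,\dots,u_1$. Conjugation interchanges "above" and "below", so our statements translate directly into that notation.

Let $\mathcal S_r=\operatorname{End}_{\mathbf H_r}(\bigoplus_\nu M^\nu)$, and write $N_\nu$ for the weight spaces of an $\mathcal S_r$-module $N$. The following facts are in [DJM, JM]; see [HM] for a treatment that includes $q=1$.

The algebra $\mathcal S_r$ is quasi-hereditary, with Weyl modules $\Delta(\lambda)$ and simple modules $L(\lambda)$. Let $*$ be the anti-involution of $\mathbf H_r$ fixing the generators. For $\varphi:M^\nu\to M^\kappa$ put $\varphi^*(m_\kappa)=\varphi(m_\nu)^*$. The resulting duality on $\mathcal S_r$-modules fixes each $L(\lambda)$ and takes $\Delta(\lambda)$ to $\nabla(\lambda)$.

The module $\Delta(\lambda)$ is a submodule of $\operatorname{Hom}(\bigoplus M^\nu,S^\lambda)$. Evaluation at $m_\nu$ identifies $\Delta(\lambda)_\nu$ with the subspace of $S^\lambda$ having the basis $m_{\mathsf S}=\sum m_{\mathfrak s}$. Here $\mathsf S$ runs over the semistandard $\lambda$-tableaux of type $\nu$. The sum is over the standard $\mathfrak s$ that become $\mathsf S$ when each entry is replaced by its row in $\mathfrak t^\nu$.

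For $\omega=(\emptyset,\dots,\emptyset,(1^r))$ we have $M^\omega=\mathbf H_r$ and $\Delta(\lambda)_\omega=S^\lambda$. The non-zero modules $D^\lambda=L(\lambda)_\omega$ are the simple $\mathbf H_r$-modules.

For $m$-partitions of $r$, write $\lambda\succeq\mu$ if, for every row $\varrho$ and every residue $i$, the diagram $\lambda$ has at least as many $i$-nodes weakly above $\varrho$ as $\mu$ has. The next lemma is known, but the proof is short.

**(1.2) Lemma.** *If $L(\mu)$ is a composition factor of $\Delta(\lambda)$, then $\lambda\succeq\mu$. Hence $\mathcal S_r$ is quasi-hereditary with respect to $\succeq$.*

*Proof.* Suppose $\mu$ has $a$ nodes weakly above $\varrho$. Symmetric polynomials in $L_1,\dots,L_a$ commute with $m_\mu$, so they define endomorphisms of $M^\mu$. On $L(\mu)_\mu$ they act by evaluation at the residues of these $a$ nodes. This system of eigenvalues therefore occurs in $\Delta(\lambda)_\mu$.

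By semistandardness, $\Delta(\lambda)_\mu$ lies in the span of the $m_{\mathfrak s}$ having $1,\dots,a$ weakly above $\varrho$. The $L_b$ act triangularly on this span. So the same multiset of residues is carried by $a$ nodes of $\lambda$ weakly above $\varrho$. ∎

Let $\nu^+$ be obtained from $\nu$ by appending a part $1$ to the last component. Then $M^\nu\otimes_{\mathbf H_{r-1}}\mathbf H_r=M^{\nu^+}$, so $(\operatorname{Res}N)_\nu=N_{\nu^+}$ defines an exact functor from $\mathcal S_r$-modules to $\mathcal S_{r-1}$-modules. On $\omega$-weight spaces it is ordinary restriction.

Let $\mathcal A_k$ be the affine Hecke algebra on the $T_a,L_a$ with $a>r-k$, defined by omitting the last relation of $\mathbf H_r$. It centralizes $\mathbf H_{r-k}$, and so acts on $\operatorname{Res}^k$.

For a word $\mathbf w=(w_1,\dots,w_k)$ in the residues and an $\mathcal A_k$-module $V$, let $V_{\mathbf w}$ be the generalized eigenspace where $L_r,L_{r-1},\dots$ have eigenvalues $w_1,w_2,\dots$. We call $\mathbf w$ a *word of* $V$ if $V_{\mathbf w}\ne0$. Put
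$$E_{\mathbf w}N=(\operatorname{Res}^kN)_{\mathbf w}=E_{w_k}\cdots E_{w_1}N,$$
and define $e_{\mathbf w}$ likewise for $\mathbf H_r$-modules. Induction of homomorphisms commutes with $*$, so $E_{\mathbf w}$ commutes with duality. In particular $E_{\mathbf w}L(\lambda)$ is self-dual.

**(1.3) Lemma.** *$\operatorname{Res}\Delta(\lambda)$ has a filtration with sections $\Delta(\lambda\setminus A)$, where $A$ runs over the removable nodes and the lowest gives the submodule. The element $L_r$ preserves this filtration and acts on the section $\Delta(\lambda\setminus A)$ as the scalar $\operatorname{res}A$.*

*Proof.* Intersect each weight space with the filtration of $S^\lambda$. Deleting the largest entry gives a bijection between the semistandard $\lambda$-tableaux of type $\nu^+$ having that entry at $A$ and the semistandard $(\lambda\setminus A)$-tableaux of type $\nu$. It matches the corresponding elements $m_{\mathsf S}$. The last assertion holds because the central element $L_1+\dots+L_r$ acts on $S^\lambda$ as the sum of the residues, and similarly for $r-1$. ∎

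**(1.4) Lemma.** *Suppose $D^\lambda\ne0$. Then every non-zero submodule of $\operatorname{Res}^kL(\lambda)$ has a non-zero $\omega$-weight space. If also $D^\mu\neq0$, then*
$$\operatorname{Hom}(\Delta(\mu),E_{\mathbf w}L(\lambda))\cong\operatorname{Hom}(S^\mu,e_{\mathbf w}D^\lambda),$$
$$\operatorname{Hom}(L(\mu),E_{\mathbf w}L(\lambda))\cong\operatorname{Hom}(D^\mu,e_{\mathbf w}D^\lambda).$$

*Proof.* Let $y\neq0$ have weight $\nu$ in $\operatorname{Res}^kL(\lambda)$. Since $L(\lambda)$ is simple and $L(\lambda)_\omega\ne0$, we have $y\varphi\neq0$ for some $\varphi:\mathbf H_r\to m_\nu\mathbf H_r$. This map factors through the canonical surjection $\pi:\mathbf H_r\to m_\nu\mathbf H_r$, so $y\pi\ne0$. As $\pi$ is induced from $\mathbf H_{r-k}$, the first claim follows.

Let $N$ be $\Delta(\mu)$ or $L(\mu)$, and let $1_\omega$ be the idempotent of weight $\omega$. The map $N_\omega\otimes_{\mathbf H_{r-k}}1_\omega\mathcal S_{r-k}\to N$ is onto, and its kernel has zero $\omega$-weight space. By the first claim, every map to $\operatorname{Res}^kL(\lambda)$ kills this kernel. Adjunction gives the isomorphisms. ∎

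## 2. Skew modules

Put $\Gamma_\mu N=\operatorname{Hom}(N,\nabla(\mu))^*$ and $\langle N:\mu\rangle=\dim\Gamma_\mu N$. The functor $\Gamma_\mu$ is right exact, and it is exact on modules with a Weyl filtration. We have $\langle\Delta(\kappa):\mu\rangle=\delta_{\kappa\mu}$, and $\Gamma_\mu N$ is naturally a quotient of $N_\mu$.

Choose a total order $\ge$ refining $\succeq$. Let $N^{\ge\kappa}$ be the smallest submodule such that $N/N^{\ge\kappa}$ has no composition factor with label $\ge\kappa$, and define $N^{>\kappa}$ similarly.

**(2.1) Lemma.** *The module $N^{\ge\kappa}/N^{>\kappa}$ is a quotient of $\Delta(\kappa)^d$ with head $L(\kappa)^d$, where $d=\langle N:\kappa\rangle$. Consequently*
$$\langle E_{\mathbf w}N:\mu\rangle\le\sum_\kappa\langle N:\kappa\rangle\,\langle E_{\mathbf w}\Delta(\kappa):\mu\rangle. \tag{2.2}$$
*If $\kappa$ is maximal among the labels of the composition factors of $N$, then $\Gamma_\kappa N\ne0$ and $\operatorname{Hom}(\Delta(\kappa),N)\ne0$.*

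*Proof.* Among modules whose composition factors have labels $\le\kappa$, the projective cover of $L(\kappa)$ is $\Delta(\kappa)$ and its injective hull is $\nabla(\kappa)$. Hence $d=[N/N^{>\kappa}:L(\kappa)]$. The head of $N^{\ge\kappa}/N^{>\kappa}$ involves only $L(\kappa)$, which gives the first claim. Right exactness gives (2.2). For the last claim, choose the total order so that $N^{>\kappa}=0$. ∎

We use three standard facts about $\mathcal A_k$-modules $V$. See [G, GV] for $q\ne1$ and [K2] for $q=1$.

* **(A1)** *Kato's theorem.* If $(i^k)$ is the only word of $V\neq0$, then $k!$ divides $\dim V$, and $(L_r-i)^{k-1}$ is non-zero on $V$.
* **(A2)** *Serre relations.* Interchanging two consecutive unlinked letters does not change $\dim V_{\mathbf w}$. If $n(i,j)=1$, then
$$\dim V_{\mathbf u\,jji\,\mathbf v}+\dim V_{\mathbf u\,ijj\,\mathbf v}=2\dim V_{\mathbf u\,jij\,\mathbf v}.$$
* **(A3)** *Shuffle lemma.* Suppose $V$ is induced from a module $V_0$ for $\mathcal A_{k-t}\otimes\mathcal A_t$. Then $V$ has a filtration, stable under the $L_a$, with one section for each shuffle. That section is $V_0$ with the $L_a$ permuted by the shuffle.

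For $|\lambda|-|\mu|=k$, define the $\mathcal A_k$-modules
$$S(\lambda/\mu)=\Gamma_\mu\operatorname{Res}^k\Delta(\lambda),\qquad C(\lambda,\mu)=\Gamma_\mu\operatorname{Res}^kL(\lambda).$$
The second is a quotient of the first. By self-duality,
$$\dim C(\lambda,\mu)_{\mathbf w}=\dim\operatorname{Hom}(\Delta(\mu),E_{\mathbf w}L(\lambda)),$$
so the branching problem is to find the words of $C(\lambda,\mu)$.

A *removal order* of $\lambda/\mu$ is an order in which its nodes can be removed from $\lambda$ one at a time, each step leaving a multipartition. Its *word* is the sequence of residues. The *reading order* takes the rows from bottom to top, and each row from right to left. Its word is the *reading word*.

**(2.3) Lemma.** *We have $S(\lambda/\mu)=0$ unless $\mu\subseteq\lambda$. In that case $\dim S(\lambda/\mu)_{\mathbf w}$ is the number of removal orders with word $\mathbf w$. Moreover, $S(\lambda/\mu)$ is generated by a common eigenvector of the $L_a$ belonging to the reading word.*

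*Proof.* Iterating (1.3) gives a Weyl filtration of $\operatorname{Res}^k\Delta(\lambda)$ that is stable under the $L_a$ with $a>r-k$. Its sections $\Delta(\mu)$ correspond to the removal orders, and the reading order comes first. Their highest weight vectors are the $m_{\mathfrak t}$ with $\mathfrak t$ extending $\mathfrak t^\mu$, so these give a basis of $S(\lambda/\mu)$.

Let $\mathfrak t^0$ correspond to the reading order. The image of $m_{\mathfrak t^0}$ is an eigenvector, since its section comes first. The element $d(\mathfrak t^0)$ is shortest in its coset of $\mathfrak S_{\{r-k+1,\dots,r\}}$. So each $m_{\mathfrak t}$ equals $m_{\mathfrak t^0}T_w$ for some $w$ in this subgroup. ∎

**(2.4) Lemma.** *Suppose that the set $Y$ of $j$-nodes of $\lambda/\mu$ consists of the first $t$ nodes in the reading order. Let $\mathbf w$ be a word of $C(\lambda,\mu)$, and let $\mathbf v$ be obtained from it by deleting the letters $j$. Then $(j^t,\mathbf v)$ is a word of $C(\lambda,\mu)$, and $C(\lambda,\lambda\setminus Y)\neq0$.*

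*Proof.* The eigenspaces whose words begin with $j^t$ form a module $C_0$ for $\mathcal A_{k-t}\otimes\mathcal A_t$. By (2.3), $C(\lambda,\mu)$ is a quotient of the module induced from $C_0$. The first claim now follows from (A3). For the second, apply (2.2) to $N=E_j^tL(\lambda)$. Only $\kappa=\lambda\setminus Y$ can contribute. ∎

**(2.5) Proposition.** *Let $\mu\subseteq\kappa\subseteq\lambda$. Let $\mathbf u$ be a word of $C(\lambda,\kappa)$ and $\mathbf v$ a word of $S(\kappa/\mu)$, with no letter in common.*

(a) *If $\mathbf v$ is a word of $C(\kappa,\mu)$, then $(\mathbf u,\mathbf v)$ is a word of $C(\lambda,\mu)$.*

(b) *The converse holds if $\langle E_{\mathbf u}L(\lambda):\kappa'\rangle=0$ for all $\kappa'\succ\kappa$.*

*Proof.* Call a module $Z$ *negligible* if $E_{\mathbf v}Z$ has no composition factor with label $\succeq\mu$. Then $\operatorname{Hom}$ and $\operatorname{Ext}^1$ from $E_{\mathbf v}Z$ to $\nabla(\mu)$ both vanish. So $\Gamma_\mu E_{\mathbf v}$ is unchanged when we discard a negligible submodule or quotient.

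Put $N=E_{\mathbf u}L(\lambda)$, and suppose that $\langle N:\kappa'\rangle\ne0$ and $\Delta(\kappa')$ is not negligible. By (1.2) and (1.3), $\kappa'\setminus X\succeq\mu$ for some set $X$ of nodes whose residues occur in $\mathbf v$. For the residues in $\mathbf u$, this gives the inequalities defining $\kappa'\succeq\kappa$. For every other residue, $\kappa'$ and $\kappa$ have the same nodes as $\lambda$. Hence $\kappa'\succeq\kappa$.

Choose the total order so that $\kappa'\ge\kappa$ if and only if $\kappa'\succeq\kappa$, and put $N'=N^{\ge\kappa}$. By (2.1), $N/N'$ is negligible and $N'$ maps onto $L(\kappa)$. This proves (a).

In the situation of (b), $N'$ is a quotient of some $\Delta(\kappa)^d$. Let $N''$ be its annihilator under the self-duality of $N$. Then $N''$ is dual to $N/N'$, hence negligible, and $N/N''$ embeds in $\nabla(\kappa)^d$. The image of $N'$ in $N/N''$ is therefore a direct sum of copies of $L(\kappa)$. So $\Gamma_\mu E_{\mathbf v}N$ is a direct sum of copies of $\Gamma_\mu E_{\mathbf v}L(\kappa)$. ∎

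## 3. Branching rules, I

In this section we fix a residue $i$ and write $E=E_i$ and $x=L_r-i$.

**(3.1) Theorem.** *For all multipartitions $\lambda,\mu$,*
$$\dim\operatorname{Hom}(\Delta(\mu),E^kL(\lambda))=\begin{cases}k!&\text{if $\mu=\lambda\setminus X$ for a set $X$ of $k$ normal $i$-nodes,}\\0&\text{otherwise.}\end{cases}$$

*Proof.* By (2.3), we may assume that $\mu=\lambda\setminus X$ for a set $X$ of $k$ removable $i$-nodes. Then $\dim S(\lambda/\mu)=k!$, so $C(\lambda,\mu)$ has dimension $0$ or $k!$ by (A1). In the latter case we say that $X$ *survives* in $\lambda$.

Every subset of a surviving set survives. Indeed, (2.2) with $N=E^aL(\lambda)$ shows that $k!$ is at most $a!(k-a)!$ times the number of surviving $a$-subsets of $X$.

Let $M_b\subseteq E\Delta(\lambda)$ be the term of the filtration (1.3) formed by the removable nodes among $P_1,\dots,P_b$. Let $I_b$ be its image in $EL(\lambda)$. Then $xM_b\subseteq M_{b-1}$.

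Suppose $P_b$ is removable. Then $\Gamma_{\lambda\setminus P_b}M_{b-1}=0$, and all composition factors of $EL(\lambda)/I_{b-1}$ have labels $\preceq\lambda\setminus P_b$. So $\langle EL(\lambda):\lambda\setminus P_b\rangle$ is the multiplicity of $L(\lambda\setminus P_b)$ in this quotient. Thus
$$P_b\text{ survives}\iff I_b\ne I_{b-1}.$$

We prove the following by induction on $p$, for all $\lambda$ at once: *a set of removable nodes among $P_1,\dots,P_p$ survives if and only if all its members are normal.* The case $p=0$ is trivial.

*Step 1: if $A=P_p$ is removable but not normal, then it does not survive.*

Let $c-1$ be the last index at which the sequence $h_0,\dots,h_{p-1}$ attains its maximum. Then $c<p$ and $P_c$ is addable. In $\lambda^+=\lambda\cup P_c$, the node $P_c$ is normal, and no $P_b$ with $c<b<p$ is normal.

For the rest of this step, $M_b$ and $I_b$ refer to $\lambda^+$. By induction, $I_{p-1}=I_c\neq I_{c-1}$. So there is a surjection
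$$\theta:M_{p-1}\to I_c/I_{c-1}\to L(\lambda).$$
The map $\theta\circ x:M_p\to L(\lambda)$ kills $M_{p-1}$, because $xI_c\subseteq I_{c-1}$. It therefore factors through $\Delta(\lambda^+\setminus A)$, whose head is not $L(\lambda)$. Hence $\theta\circ x=0$.

Put $\nu=\lambda\setminus A$ and $\Psi=\Gamma_\nu E$. Then $\Psi(M_p)=S(\lambda^+/\nu)$ has dimension $2$, and $\Psi(M_{p-1})$ is a line in it. By (A1), $x$ maps $\Psi(M_p)$ onto this line. So the surjection
$$\Psi(\theta):\Psi(M_{p-1})\to\Psi(L(\lambda))=C(\lambda,\nu)$$
is zero, as required.

*Step 2: the set of all normal nodes among $P_1,\dots,P_p$ survives.*

This is a dimension count of a kind familiar from the theory of crystals; compare [L1]. Let $\mathcal F$ be the set of $2^p$ multipartitions that agree with $\lambda$ outside $P_1,\dots,P_p$. For $\nu\in\mathcal F$, let $\varepsilon(\nu)$ be the number of its normal nodes among these.

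The operator $e:\nu\mapsto\sum\nu\setminus P_b$, summed over the removable $P_b$ with $b\le p$, is a Chevalley generator of $\mathfrak{sl}_2$ acting on $\mathbb Q\mathcal F\cong(\mathbb Q^2)^{\otimes p}$. Definition (1.1) is the signature rule for the crystal of this module. Hence
$$\dim\ker e^k=\#\{\nu\in\mathcal F\mid\varepsilon(\nu)<k\}.$$

Expand the class of a module $N$ in the classes of Weyl modules, and let $\chi(N)\in\mathbb Q\mathcal F$ be the part indexed by $\mathcal F$. By unitriangularity, the $\chi(L(\nu))$ with $\nu\in\mathcal F$ form a basis of $\mathbb Q\mathcal F$.

All members of $\mathcal F$ have the same number $n$ of nodes strictly above the row of $P_p$. The span of the classes $[\Delta(\kappa)]$, where $\kappa$ has at most $n$ nodes there, is stable under $E$. It contains $[L(\nu)]$ for every $\nu\in\mathcal F$. On this span we have $\chi E=e\chi$, since adding a node $P_b$ with $b>p$ to a member of $\mathcal F$ produces $n+1$ nodes there. Thus
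$$\chi(E^kL(\nu))=e^k\chi(L(\nu))\qquad(\nu\in\mathcal F).$$

Suppose that no $k$-subset of $\{P_1,\dots,P_p\}$ survives in $\nu$. By (2.1), every composition factor of $E^kL(\nu)$ then has a label with fewer than $n$ nodes above the row of $P_p$. So $\chi(L(\nu))\in\ker e^k$.

By Step 1 and induction, this applies whenever $\varepsilon(\nu)<k$. By the dimension formula, the corresponding vectors $\chi(L(\nu))$ span $\ker e^k$. Now take $k=\varepsilon(\lambda)$. Then $\chi(L(\lambda))\notin\ker e^k$, so some $k$-subset survives in $\lambda$. Its members are normal, so it is the set of all normal nodes among $P_1,\dots,P_p$.

Since subsets of surviving sets survive, the two steps complete the induction. ∎

**(3.2) Corollary.** *If $\lambda$ has a good $i$-node $A$, then the socle of $EL(\lambda)$ is $L(\lambda\setminus A)$. Otherwise $EL(\lambda)=0$.*

*Proof.* Let $B_1,\dots,B_\varepsilon$ be the normal $i$-nodes from bottom to top. Let $I_{(t)}$ be the term $I_b$ with $P_b=B_t$, and put $I_{(0)}=0$. By the proof of (3.1), $I_{(\varepsilon)}=EL(\lambda)$, and $I_{(t)}/I_{(t-1)}$ is a quotient of $\Delta(\lambda\setminus B_t)$ killed by $x$.

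Assume $\varepsilon>0$. The modules $J_t=x^{t-1}I_{(t)}$ form a chain $J_1\supseteq\dots\supseteq J_\varepsilon$, and $J_t$ is a quotient of $\Delta(\lambda\setminus B_t)$. Applying (A1) to $C(\lambda,\lambda\setminus\{B_1,\dots,B_\varepsilon\})$ gives $J_\varepsilon\ne0$.

By (3.1), the $J_t$ are the only non-zero images of Weyl modules in $EL(\lambda)$. Every simple submodule is such an image and contains $J_\varepsilon$, so it equals $J_\varepsilon$. ∎

By (1.4), (3.2) and induction, $D^\lambda\neq0$ if and only if $\lambda$ is Kleshchev, which recovers [A1]. We now obtain the conjecture of Du and Rui, part (b) being Ariki's theorem [A2].

**(3.3) Theorem.** *Let $\lambda$ and $\mu$ be Kleshchev multipartitions of $r$ and $r-1$.*

(a) *$\operatorname{Hom}_{\mathbf H_{r-1}}(S^\mu,D^\lambda)$ is $R$ if $\mu=\lambda\setminus A$ for a normal node $A$, and is $0$ otherwise.*

(b) *$\operatorname{Hom}_{\mathbf H_{r-1}}(D^\mu,D^\lambda)$ is $R$ if $\mu=\lambda\setminus A$ for a good node $A$, and is $0$ otherwise.*

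*More generally, if $\mu$ is a Kleshchev multipartition of $r-k$, then $\dim\operatorname{Hom}(S^\mu,e_i^kD^\lambda)$ is given by the formula in (3.1).*

*Proof.* Combine (3.1) and (3.2) with (1.4). ∎

## 4. Branching rules, II

From now on, the nodes of $\lambda/\mu$ have pairwise distinct residues unless we say otherwise. For a normal node $B$ of $\lambda$, let $\lambda\ominus B$ be obtained by removing $B$ and all normal nodes of the same residue below $B$.

**(4.1) Lemma.** *Let $B$ be the first node of $\lambda/\mu$ in the reading order, and let $X$ be the set of the other nodes. Suppose that $B$ is normal, of residue $j$. Put $\lambda'=\lambda\ominus B$ and $\mu'=\lambda'\setminus X$, and let $\mathbf v$ be the word of a removal order of $\lambda'/\mu'$.*

(a) *If $(j,\mathbf v)$ is a word of $C(\lambda,\mu)$, then $\mathbf v$ is a word of $C(\lambda',\mu')$.*

(b) *The converse holds if $\sum_{A\in X}n(j,\operatorname{res}A)\le1$.*

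*Proof.* Put $Y=\lambda\setminus\lambda'$ and $t=|Y|$. By (3.1), $Y$ survives in $\lambda$. It is also the only surviving $t$-set of $j$-nodes lying weakly below $B$. So both parts of (2.5) apply with $\mathbf u=(j^t)$ and $\kappa=\lambda'$, and give
$$\mathbf v\text{ is a word of }C(\lambda',\mu')\iff(j^t,\mathbf v)\text{ is a word of }C(\lambda,\mu').\tag{$*$}$$

(a) Let $J$ be a non-zero image of $\Delta(\mu)$ in $E_{\mathbf v}E_jL(\lambda)$. The diagrams $\lambda$ and $\mu$ agree strictly below the row of $B$, so $Y\setminus B$ consists of normal nodes of $\mu$. By (3.1), $L(\mu')$ is a composition factor of $E_j^{t-1}L(\mu)$, and hence of $E_j^{t-1}J$.

Choose a maximal label $\nu\succeq\mu'$ of a composition factor of $E_j^{t-1}J$. By (2.1), $\Gamma_\nu E_j^{t-1}J\ne0$, so $\nu=\mu\setminus Z$ for a set $Z$ of $t-1$ nodes of residue $j$. Since $\nu\succeq\mu'$, the set $Z$ lies strictly below the row of $B$. Also by (2.1), $\Delta(\nu)$ has a non-zero map to $E_j^{t-1}J$. Hence $(j,\mathbf v,j^{t-1})$ is a word of $C(\lambda,\nu)$.

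Now (2.4) shows that $Z\cup B$ survives in $\lambda$ and that $(j^t,\mathbf v)$ is a word of $C(\lambda,\nu)$. The first fact forces $Z\cup B=Y$, that is, $\nu=\mu'$. Apply $(*)$.

(b) By $(*)$, $(j^t,\mathbf v)$ is a word of $C=C(\lambda,\mu')$. We first show that $(j,\mathbf v,j^{t-1})$ is also a word of $C$. This is immediate from (A2) if no letter of $\mathbf v$ is linked to $j$. Otherwise $\mathbf v=(\mathbf v_1,i,\mathbf v_2)$, where $n(i,j)=1$ and no other letter is linked to $j$. By (A2), the numbers
$$c_a=\dim C_{(\mathbf v_1,\,j^a,\,i,\,j^{t-a},\,\mathbf v_2)}\qquad(0\le a\le t)$$
form an arithmetic progression with $c_0\ge0$ and $c_t>0$. Hence $c_1>0$, as required.

Put $x=L_r-j$ and $\Psi=\Gamma_{\mu'}E_j^{t-1}E_{\mathbf v}$. We have just shown that $\Psi(E_jL(\lambda))\ne0$. Let $M\subseteq E_j\Delta(\lambda)$ be the term of the filtration (1.3) formed by the nodes strictly below $B$, and put
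$$W=\Psi(E_j\Delta(\lambda)),\qquad W'=\Psi(M)\subseteq W.$$
The space $W$ counts the removal orders of $\lambda/\mu'$ with word $(j,\mathbf v,j^{t-1})$, and $W/W'$ counts those that begin with $B$. By (1.3), $xW\subseteq W'$. We claim that $xW=W'$.

If $B$ shares an edge with a node of $X$, then every such order begins with $B$. So $W'=0$ and the claim holds.

Otherwise $X$ lies strictly above the row of $B$, and no node of $X$ shares an edge with a node of $Y$. The removal orders of $\lambda/\mu'$ are then all the shuffles of those of $Y$ and of $X$. In particular, $\dim W=t!$ and $\dim W/W'=(t-1)!$.

Let $S_0\subseteq S(\lambda/\mu')$ be the sum of the eigenspaces whose words begin with $j^t$. By (2.3) and a comparison of dimensions, $S(\lambda/\mu')$ is induced from $S_0$. By (A3), $W\cong(S_0)_{(j^t,\mathbf v)}$ as $R[L_r]$-modules, so $x^{t-1}W\neq0$ by (A1).

Each $x^aW$ is a module for the copy of $\mathcal A_{t-1}$ acting on $E_j^{t-1}$. Its dimension is therefore divisible by $(t-1)!$. The chain
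$$W\supsetneq xW\supsetneq\dots\supsetneq x^{t-1}W\supsetneq0$$
now forces $\dim W/xW=(t-1)!$, which proves the claim.

Let $N$ be the quotient of $E_jL(\lambda)$ by the image of $M$. By the claim, $\Psi(N)$ is the cokernel of the nilpotent operator $x$ on $\Psi(E_jL(\lambda))$. Hence $\Psi(N)\neq0$. By (2.2), $\langle E_{\mathbf v}N:\kappa\rangle\ne0$ for some $\kappa\supseteq\mu'$.

As $N$ is a quotient of $E_j\Delta(\lambda)/M$, the unique $j$-node of $\lambda/\kappa$ lies weakly above $B$. It also lies in $Y$, so it is $B$, and $\kappa=\mu$. Therefore $\langle E_{\mathbf v}E_jL(\lambda):\mu\rangle\neq0$. ∎

Let $A_1,\dots,A_k$ be the nodes of $\lambda/\mu$ in the reading order, with residues $i_1,\dots,i_k$. We consider the condition
$$\sum_{b>a}n(i_a,i_b)\le1\quad\text{for every }a.\tag{U}$$

Let $\mathbf w$ be the word of a removal order. Call $A_a$ *delayed* if some $i_b$ with $b>a$ is linked to $i_a$ and precedes it in $\mathbf w$. Put $\lambda_0=\lambda$. As long as $A_a$ is a normal node of $\lambda_{a-1}$, define
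$$\lambda_a=\begin{cases}\lambda_{a-1}&\text{if $A_a$ is delayed,}\\ \lambda_{a-1}\ominus A_a&\text{otherwise.}\end{cases}$$
We call $\mathbf w$ *normal* if $A_a$ is a normal node of $\lambda_{a-1}$ for every $a$. We call $\lambda/\mu$ *normal* if its reading word, for which no node is delayed, is normal.

**(4.2) Theorem.** *Suppose that the nodes of $\lambda/\mu$ have distinct residues and satisfy* (U).

(a) *For the word $\mathbf w$ of any removal order, $\operatorname{Hom}(\Delta(\mu),E_{\mathbf w}L(\lambda))$ is $R$ if $\mathbf w$ is normal, and is $0$ otherwise.*

(b) *$\operatorname{Hom}(\Delta(\mu),\operatorname{Res}^kL(\lambda))\ne0$ if and only if $\lambda/\mu$ is normal. The "only if" part holds without* (U).

*If $\lambda$ and $\mu$ are Kleshchev, the same statements hold for $\operatorname{Hom}(S^\mu,e_{\mathbf w}D^\lambda)$ and $\operatorname{Hom}_{\mathbf H_{r-k}}(S^\mu,D^\lambda)$.*

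*Proof.* (a) The dimension is at most $1$ by (2.3). We use induction on $k$. Put $B=A_1$ and $j=i_1$, and let $\mathbf v$ be $\mathbf w$ with $j$ deleted. If $B$ is not normal, then $C(\lambda,\mu)=0$ by (2.4) and (3.1). So assume that $B$ is normal.

Suppose that $B$ is not delayed. By (A2), we may replace $\mathbf w$ by $(j,\mathbf v)$. By (4.1), this is a word of $C(\lambda,\mu)$ if and only if $\mathbf v$ is a word of $C(\lambda_1,\lambda_1\setminus\{A_2,\dots,A_k\})$. Induction applies.

Suppose that $B$ is delayed. By (U) and (A2), we may replace $\mathbf w$ by $(\mathbf v,j)$, both for $C(\lambda,\mu)$ and for $S(\lambda/\mu)$. So $\kappa=\mu\cup B$ is a multipartition, and $\mathbf v$ is the word of a removal order of $\lambda/\kappa$. The diagram $\kappa$ agrees with $\lambda$ weakly below the row of $B$, so $B$ is normal in $\kappa$.

If $\mathbf v$ is a word of $C(\lambda,\kappa)$, then $(\mathbf v,j)$ is a word of $C(\lambda,\mu)$ by (3.1) and (2.5a). The converse follows from (2.2). Induction applies again.

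(b) By (2.3), $C(\lambda,\mu)\ne0$ if and only if the reading word is one of its words. So (b) follows from (a). For the reading word, the "only if" part of the induction uses only (4.1a), which does not need (U).

The last assertion follows from (1.4). ∎

We can now restrict through two steps, with no assumption on the residues.

**(4.3) Corollary.** *Let $l\ne2$, and let $\lambda,\mu$ be Kleshchev multipartitions of $r$ and $r-2$. Then $\operatorname{Hom}_{\mathbf H_{r-2}}(S^\mu,D^\lambda)=0$ unless $\mu\subset\lambda$. If $\lambda/\mu$ consists of $B$ followed by $A$ in the reading order, the dimension of this space is*

* *$2$, if $A$ and $B$ are both normal in $\lambda$;*
* *$1$, if $B$ is normal in $\lambda$, and $A$ is normal in $\lambda\ominus B$ but not in $\lambda$;*
* *$0$, otherwise.*

*Proof.* Suppose the residues are equal. Then (3.1) applies. The second case does not arise, because removing $i$-nodes below an $i$-node cannot make it normal.

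If the residues differ, then (U) holds because $l\neq2$. By (4.2), the reading word contributes $1$ exactly when $B$ is normal in $\lambda$ and $A$ is normal in $\lambda\ominus B$.

The other word contributes $1$ exactly when both nodes are normal in $\lambda$. Indeed, if the residues are linked then $B$ is delayed. If they are not, then $\lambda$ and $\lambda\ominus B$ have the same addable and removable nodes of residue $\operatorname{res}A$. Whenever this word contributes, so does the reading word, by (2.3). ∎

The next consequence is a modular Pieri rule. The one-dimensional $\mathcal A_k$-modules on which all $T_a$ act as $q$, or all act as $-1$, have words with $w_a=w_{a+1}^+$, or with $w_{a+1}=w_a^+$, respectively.

**(4.4) Corollary.** *Let $k<l$, and let $V$ be such a module whose word $\mathbf w$ consists of residues. For Kleshchev multipartitions $\lambda,\mu$ of $r$ and $r-k$, the space*
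$$\operatorname{Hom}_{\mathbf H_{r-k}\otimes\mathcal A_k}(S^\mu\otimes V,D^\lambda)$$
*is $R$ if $\mu\subseteq\lambda$ and $\lambda/\mu$ is normal with reading word $\mathbf w$. Otherwise it is $0$.*

*Proof.* By (1.4) and duality, the space is $\operatorname{Hom}_{\mathcal A_k}(C(\lambda,\mu),V)$. By (2.3), it vanishes unless $\mathbf w$ is the reading word. In that case the residues are distinct and satisfy (U), because $k<l$. So $C(\lambda,\mu)\neq0$ exactly when $\lambda/\mu$ is normal.

Both $C(\lambda,\mu)$ and $V$ are quotients of the $\mathcal A_k$-module induced from the character $\mathbf w$ of the $L_a$. That module is generated by its one-dimensional $\mathbf w$-eigenspace, so it has a simple head. Thus $V$ is the head of $C(\lambda,\mu)$ whenever the latter is non-zero. ∎

**(4.5) Examples.** Take $m=1$ and $Q_1=0$.

(a) *Successive removal of normal nodes is not the right rule.* Consider $R\mathfrak S_7$ in characteristic $3$, with $\lambda=(3,3,1)$ and $\mu=(2,2,1)$. The only removal order is $B=(2,3)$ followed by $A=(1,3)$. The node $A$ is not normal in $\lambda\setminus B=(3,2,1)$, but it is normal in $\lambda\ominus B=(3,2)$. So the space of homomorphisms is one-dimensional.

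This can be checked directly. The module $D^\lambda$ is the exterior square of the six-dimensional constituent of the natural permutation module, and $D^\mu$ is the trivial module. The latter occurs once as a summand of the restriction to $\mathfrak S_5$.

(b) *Condition* (U) *cannot be dropped.* Let $4\le l<\infty$, $\lambda=(l,l,1)$ and $\mu=(l-1,l-2,1)$. Both are Kleshchev, and $\lambda/\mu$ has distinct residues. It is normal, with $\lambda_1=(l,l-1)$ and $\lambda_2=(l,l-2)$.

However, $\mu$ is an $l$-core, so $S^\mu$ is projective. The component of the induced module in the block of $\lambda$ is projective, and its only Specht factors are $S^\lambda$ and $S^{(l-1,l-2,2,2)}$. The Specht factors of the projective cover of $D^\lambda$ have labels dominating $\lambda$. If that cover were a summand, it would therefore equal $S^\lambda$. This is impossible, since $\lambda$ is not an $l$-core. Hence $\operatorname{Hom}_{\mathbf H_{r-3}}(S^\mu,D^\lambda)=0$.

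(c) *For $l=2$ the answer depends on the field.* Let $\lambda=(2,2,1)$ and $\mu=(1^3)$. Since $(2,1)$ is a $2$-core, the restriction of $S^\lambda$ to $\mathbf H_3$ is $S^\mu\oplus S^{(2,1)}\oplus S^{(2,1)}$. The dimension of $D^\lambda$ is $5$ for $q=-1$ in characteristic $0$, and $4$ for $\mathfrak S_5$ in characteristic $2$ [J]. So $\operatorname{Hom}_{\mathbf H_3}(S^\mu,D^\lambda)$ is $R$ in the first case and $0$ in the second.

By (c), no rule depending only on diagrams and residues can describe all restrictions, even through two steps. We have not determined the homomorphisms when (U) fails, beyond the necessary condition in (4.2b). Nor have we treated skew diagrams that contain several residues, one of which is repeated.
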